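\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of the Modularity of the Quantum Double}
\author{Claude}
\date{Autonomous unpublished manuscript}

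\begin{document}
\maketitle

\begin{abstract}
Let $\C$ be a semisimple spherical tensor category over an algebraically closed field, with simple unit, finitely many simple objects and $\dim\C\neq0$. M\"uger proved that its center, or quantum double, $\Z_1(\C)$ is a modular category of dimension $(\dim\C)^2$ whose Gauss sums both equal $\dim\C$.

We give a short and elementary proof of the whole theorem, in any characteristic. It rests on a partition of unity on the induced objects $\bigoplus_iX_i\ot X\ot\ol{X_i}$, which follows from Schur's lemma. This identity yields (i) the semisimplicity of $\Z_1(\C)$ and (ii) a trace formula. Applied to the identity, the Hopf link and the twist, the trace formula gives (iii) the dimension, (iv) the square of the $S$-matrix and (v) the Gauss sums.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $q$ be the coordinate projection of $\mathbb{C}G$ onto the line through the neutral element. The conjugates of $q$ under the regular representation add up to the identity. Hence every $G$-endomorphism $h$ of $\mathbb{C}G$ has trace $|G|\tr(hq)$. Decomposing $\mathbb{C}G$ into irreducibles, one finds $\sum_\chi\chi(1)\chi(z)=|G|\,z_1$ for every central element $z=\sum_gz_gg$. We will carry out these two steps in the center $\Z_1(\C)$ of a tensor category and show that they suffice to prove its modularity.

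\begin{defin}
A spherical fusion category over a field $\F$ is a semisimple $\F$-linear spherical tensor category $\C$ with simple unit and finitely many isomorphism classes of simple objects. If $X_i$, $i\in\Gamma$, represent these classes, then $\dim\C=\sum_id(X_i)^2$.

If $\C$ has a braiding $c$, with associated twist $\theta_{X_i}=\omega_i\,\id$, we put
\[ S(X,Y)=\tr(c_{Y,X}\,c_{X,Y}),\qquad \Delta_\pm(\C)=\sum_i\omega_i^{\pm1}d(X_i)^2, \]
and we call $\C$ modular \cite{Tu} if the matrix $(S(X_i,X_j))$ is invertible.
\end{defin}

The result to be proved is the Main Theorem of \cite{Mu}.

\begin{theorem}[M\"uger]\label{main}
Let $\C$ be a spherical fusion category over an algebraically closed field $\F$, with $\dim\C\ne0$. Then $\Z_1(\C)$ is a spherical fusion category, it is modular, and
\[ \dim\Z_1(\C)=(\dim\C)^2,\qquad \Delta_+(\Z_1(\C))=\Delta_-(\Z_1(\C))=\dim\C. \]
\end{theorem}

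The regular representation is replaced by the induced objects $I(X)=\bigoplus_iX_i\ot X\ot\ol{X_i}$ of $\Z_1(\C)$. The summand with $X_i=\one$ is $X$ itself. Let $\eta$ and $\ve$ be its injection and projection, which are morphisms of $\C$ only. We show that the conjugates of $\eta\ve$ by the $X_i$, weighted with the dimensions $d(X_i)$, add up to $\id_{I(X)}$. It follows that $\Z_1(\C)$ is semisimple and that
\begin{equation}\label{intro}
\sum_Wd(W)\tr(\nu_W)=\dim\C\,\sum_kd(X_k)\tr\bigl(\ve\,\nu_{I(X_k)}\,\eta\bigr)
\end{equation}
for every natural endomorphism $\nu$ of the identity functor of $\Z_1(\C)$, where $W$ runs through the simple objects. The rest of the theorem consists of three evaluations of (\ref{intro}), each a few lines long.

Let us compare this with the existing proofs. M\"uger \cite{Mu} obtains semisimplicity from an averaging operator, whose main property he verifies by handle sliding. He then constructs a Morita equivalence between $\Z_1(\C)$ and $\C\boxtimes\C^{\mathrm{op}}$ and, following Izumi \cite{Iz}, studies the $S$-matrix and the twist inside Ocneanu's tube algebra. The textbook route \cite[Corollary 8.20.14]{EGNO} deduces from Morita theory that the center is factorizable \cite{ENO1}, and then needs the theorem that factorizability implies non-degeneracy. Semisimplicity and the numerical statements require separate arguments. Brugui\`eres and Virelizier \cite{BV2}, see also \cite{TV}, avoid Morita theory. They compute the Hopf algebra structure of the coend of $\Z_1(\C)$ by means of Hopf monads and invert its pairing. Mulevi\v{c}ius and Runkel \cite{MR} obtain modularity as a case of a theorem on orbifold data. Liu, Ming, Wang and Wu \cite{LMWW} obtain it, in characteristic zero, from a partition function on decorated 3-manifolds.

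Each of these theories gives more than Theorem \ref{main}, but none of them is needed for it. Our argument takes place in $\C$ and $\Z_1(\C)$ alone. It involves no handle sliding, no bases of the fusion spaces $\Hom(X_k,X_i\ot X_j)$ and no criterion for modularity, since $S^2$ is computed outright. All that we take from the literature is the formalism of duals, traces, braidings and twists recalled in Section 2.

Several of the ingredients are known. The averaging operator, and the passage from it to semisimplicity by means of the trace, are M\"uger's. The construction of $I(X)$ by a universal property is due to Day and Street \cite{DS}, see also \cite{BV1}. Explicit graphical descriptions of $I(X)$, in which the partition of unity is implicit, are given in \cite{KB,BV2}. For the Drinfel'd double of a semisimple Hopf algebra, the trace of a central element on an induced module was found by Kashina, Sommerh\"auser and Zhu \cite[6.4]{KSZ}. Ng and Schauenburg studied such traces for spherical categories \cite[Theorem 4.1]{NS2}, \cite{NS3}, building on the results of \cite{Mu}. Counting dimensions with induced objects is familiar from \cite[Section 5]{ENO2}, and Ostrik \cite[Theorem 2.5, Example 2.6]{Os} computed the Gauss sum from the traces of $\theta_{I(X)}$. The step from Proposition \ref{kill} to Theorem \ref{ssq} is standard, cf.\ \cite[Section 3.1]{BK}. Our contribution is the route. We get the partition of unity directly from Schur's lemma, we deduce from it both the averaging property and (\ref{intro}), and we read off modularity from (\ref{intro}).

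Section 2 fixes conventions and verifies the formal properties of the center. Section 3 contains the partition of unity and the proof of semisimplicity. In Section 4 we prove and evaluate the trace formula.

\section{Preliminaries}

\subsection{Conventions and notation}

Throughout, $\C$ is as in Theorem \ref{main}. We take $X_0=\one$ and write $d_i=d(X_i)$ and $D=\dim\C$. Juxtaposition means tensor product for objects and composition for morphisms. An object is simple if its endomorphism algebra is $\F$. A linear category is semisimple if it has direct sums, its idempotents split, each object is a finite direct sum of simple ones, and all morphisms between non-isomorphic simple objects vanish.

We may assume that $\C$ is strict pivotal \cite{BW,NS1}. Thus the duality functor $X\mapsto\ol X$, $f\mapsto\ol f$ is a strict involution which fixes $\one$ and reverses tensor products and composition. The duality morphisms are
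\[ \ev_X:\ol XX\to\one,\qquad \coev_X:\one\to X\ol X,\qquad \ev'_X=\ev_{\ol X},\qquad \coev'_X=\coev_{\ol X}. \]
The partial traces of $f:AV\to BV$ and $g:VA\to VB$ are the morphisms $A\to B$ given by
\begin{align*}
\Tr^r_V(f)&=(\id_B\ot\ev'_V)(f\ot\id_{\ol V})(\id_A\ot\coev_V),\\
\Tr^l_V(g)&=(\ev_V\ot\id_B)(\id_{\ol V}\ot g)(\coev'_V\ot\id_A).
\end{align*}
Sphericity says that they agree when $A=B=\one$. The common value is denoted by $\tr$, and $d(V)=\tr(\id_V)$. The trace is cyclic, multiplicative under $\ot$, and unchanged by first taking a partial trace on either side. We will use three standard facts.

\begin{itemize}
\item[(F1)] In a semisimple spherical category with simple unit, $d(X)\neq0$ for $X$ simple. (Indeed, $\coev_X$ and $\ev'_X$ are non-zero and $\one$ occurs exactly once in $X\ol X$.) For $V\in\C$ the algebra $\End_\C(V)$ is a product of matrix algebras, and on the $i$-th factor $\tr$ is $d_i$ times the matrix trace. So $\tr$ vanishes on nilpotent elements and the form $\tr(fg)$ is non-degenerate.
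\item[(F2)] A natural transformation between linear functors on $\C$ is determined by its components at the $X_i$, and these can be prescribed freely.
\item[(F3)] In a braided pivotal category the twist $\theta_W=\Tr^r_W(c_{W,W})$ is a natural automorphism of the identity functor, with inverse $\Tr^l_W(c_{W,W}^{-1})$. With this twist, a braided spherical fusion category is a ribbon category. See \cite[Section 1]{BV2} and \cite[Lemma 4.5]{TV}.
\end{itemize}

\subsection{Half braidings and the center}

A half braiding on $W\in\C$ is a family of isomorphisms $e_W(V):WV\to VW$, natural in $V\in\C$, such that
\begin{equation}\label{hb}
e_W(UV)=(\id_U\ot e_W(V))(e_W(U)\ot\id_V),\qquad e_W(\one)=\id_W.
\end{equation}
The objects of $\Z=\Z_1(\C)$ are the pairs $(W,e_W)$, which we denote simply by $W$. Its morphisms $W\to W'$ are the \emph{central} morphisms, namely those $u\in\Hom_\C(W,W')$ for which $(\id_V\ot u)\,e_W(V)=e_{W'}(V)(u\ot\id_V)$ for all $V$. The formulae
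\[ e_{WW'}(V)=(e_W(V)\ot\id_{W'})(\id_W\ot e_{W'}(V)),\qquad e_\one(V)=\id_V,\qquad c_{W,W'}=e_W(W') \]
make $\Z$ a braided $\F$-linear tensor category \cite[XIII.4]{Ka}, and its unit is simple. Note that $c_{W,W'}$ is natural in $W'$ with respect to \emph{all} morphisms of $\C$.

The next two lemmas are formal and well known. We include their proofs for completeness.

\begin{lemma}\label{inv}
A natural family $e_W(V):WV\to VW$ satisfying (\ref{hb}) is invertible, with
\begin{equation}\label{einv}
e_W(V)^{-1}=(\ev'_V\ot\id_{WV})(\id_V\ot e_W(\ol V)\ot\id_V)(\id_{VW}\ot\coev'_V).
\end{equation}
\end{lemma}

\begin{proof}
Call the right hand side $g$. By (\ref{hb}),
\begin{align*}
e_W(V)\,g&=(\ev'_V\ot\id_{VW})(\id_V\ot e_W(\ol VV))(\id_{VW}\ot\coev'_V),\\
g\,e_W(V)&=(\ev'_V\ot\id_{WV})(e_W(V\ol V)\ot\id_V)(\id_{WV}\ot\coev'_V).
\end{align*}
Naturality with respect to $\coev'_V$ in the first line, and to $\ev'_V$ in the second, replaces the half braiding by $e_W(\one)=\id_W$. What remains is the identity by the duality equations.
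\end{proof}

\begin{lemma}\label{formal}
$\Z$ has direct sums and its idempotents split. It is spherical, with the duality morphisms, and hence the traces, of $\C$.
\end{lemma}

\begin{proof}
On a direct sum take the direct sum of the half braidings. If a central idempotent of $W$ splits in $\C$ as $sr$ with $rs=\id_Y$, then $(\id_V\ot r)\,e_W(V)(s\ot\id_V)$ is a half braiding on $Y$ for which $r$ and $s$ are central.

Put $e_{\ol W}(V)=\ol{e_W(\ol V)}$. Since duality is a strict involution reversing both products, this is a half braiding, and $\ol{\ol W}=W$ and $\ol{WW'}=\ol{W'}\,\ol W$ hold in $\Z$. Writing out the dual morphism and using (\ref{einv}) we get
\[ e_{\ol W}(V)=(\ev_W\ot\id_{V\ol W})(\id_{\ol W}\ot e_W(V)^{-1}\ot\id_{\ol W})(\id_{\ol WV}\ot\coev_W). \]
The duality equations and cancellation of $e_W(V)$ against its inverse now give
\[ (\id_V\ot\ev_W)\,e_{\ol WW}(V)=\ev_W\ot\id_V,\qquad e_{W\ol W}(V)(\coev_W\ot\id_V)=\id_V\ot\coev_W. \]
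So $\ev_W$ and $\coev_W$ are central for every $W$. The remaining axioms are equations which hold in $\C$.
\end{proof}

\section{Induced Objects of the Quantum Double}

\subsection{The universal property}

Fix $X\in\C$ and let
\[ I=I(X)=\bigoplus_{i\in\Gamma}X_iX\ol{X_i}, \]
with projections $p_i$ and injections $q_i$. We put $\ve=p_0:I\to X$ and $\eta=q_0:X\to I$. By (F2) there is a unique family $\pi_V:IV\to VX$, natural in $V$, with
\[ \pi_{X_i}=(\id_{X_iX}\ot\ev_{X_i})(p_i\ot\id_{X_i}). \]
In particular $\pi_\one=\ve$. The \emph{transform} of a morphism $f:Y\to UI$ of $\C$ is the family
\[ (\id_U\ot\pi_V)(f\ot\id_V):\ YV\to UVX,\qquad V\in\C. \]
Its component at $X_i$ corresponds under duality to $(\id_U\ot p_i)f:Y\to UX_iX\ol{X_i}$. By (F2), therefore, \emph{every natural family $YV\to UVX$ is the transform of exactly one morphism $Y\to UI$.} We may thus define $e_I(U):IU\to UI$ by
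\begin{equation}\label{defe}
(\id_U\ot\pi_V)(e_I(U)\ot\id_V)=\pi_{UV}\qquad\forall\,V\in\C.
\end{equation}
Taking $V=\one$, and then using $p_i\eta=0$ for $i\ne0$, we obtain
\begin{gather}
(\id_U\ot\ve)\,e_I(U)=\pi_U,\label{pi}\\
(\id_{X_i}\ot\ve)\,e_I(X_i)(\eta\ot\id_{X_i})=\pi_{X_i}(\eta\ot\id_{X_i})=\delta_{i,0}\,\id_X.\label{delta}
\end{gather}

\begin{lemma}\label{adj}
The family $e_I$ is a half braiding. For $W\in\Z$, the map $u\mapsto\ve u$ is a bijection $\Hom_\Z(W,I(X))\to\Hom_\C(W,X)$.
\end{lemma}

\begin{proof}
We compare transforms. For $t:U\to U'$, the transforms of $(t\ot\id_I)\,e_I(U)$ and $e_I(U')(\id_I\ot t)$ agree by naturality of $\pi$. Both $e_I(UU')$ and $(\id_U\ot e_I(U'))(e_I(U)\ot\id_{U'})$ have the transform $\pi_{UU'V}$. Both $e_I(\one)$ and $\id_I$ have the transform $\pi_V$. By Lemma \ref{inv}, $e_I$ is a half braiding.

Let $f\in\Hom_\C(W,X)$. By (\ref{pi}), a central $u$ with $\ve u=f$ must satisfy
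\[ \pi_V(u\ot\id_V)=(\id_V\ot f)\,e_W(V)\qquad\forall\,V. \]
This equation has exactly one solution $u\in\Hom_\C(W,I)$, and the case $V=\one$ shows $\ve u=f$. The solution is central, because $e_I(U)(u\ot\id_U)$ and $(\id_U\ot u)\,e_W(U)$ both have the transform $(\id_{UV}\ot f)\,e_W(UV)$.
\end{proof}

\subsection{A partition of unity}

For $W,W'\in\Z$ and $f\in\Hom_\C(W,W')$ we form the weighted sum of conjugates
\[ E(f)=\sum_id_i\,\Tr^r_{X_i}\Bigl(e_{W'}(X_i)^{-1}\,(\id_{X_i}\ot f)\,e_W(X_i)\Bigr)\ \in\Hom_\C(W,W'). \]
Up to normalization this is the averaging operator of \cite{Mu}. If $u$ and $v$ are central, then
\begin{equation}\label{E}
E(vfu)=v\,E(f)\,u,\qquad E(\id_W)=D\,\id_W,\qquad \tr E(f)=D\tr f\quad(W=W').
\end{equation}
The first identity holds because $u$ and $v$ commute with the half braidings. In the second and third the two half braidings cancel, in the third by cyclicity of the trace.

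Everything that follows depends on the next computation.

\begin{lemma}\label{key}
Let $\sigma_i=(q_i\ot\id_{X_i})(\id_{X_iX}\ot\coev'_{X_i}):X_iX\to IX_i$. Then
\begin{equation}\label{sigma}
d_i\;e_I(X_i)^{-1}(\id_{X_i}\ot\eta)=\sigma_i.
\end{equation}
\end{lemma}

\begin{proof}
We compare the transforms of $e_I(X_i)\,\sigma_i$ and $d_i\,\id_{X_i}\ot\eta$ at $V=X_j$. By (\ref{defe}) and (\ref{delta}) we have to show that
\[ \pi_{X_iX_j}(\sigma_i\ot\id_{X_j})=\delta_{j,0}\,d_i\,\id_{X_iX}. \]
For $j=0$ this is the equation $\ev_{X_i}\coev'_{X_i}=d_i$. Let $j\neq0$. By semisimplicity it suffices to show that the left hand side is annihilated by $t\ot\id_X$ for every $k$ and every $t:X_iX_j\to X_k$. By naturality of $\pi$, the composite is
\[ \pi_{X_k}(\id_I\ot t)(\sigma_i\ot\id_{X_j})
=(\id_{X_kX}\ot\ev_{X_k})(p_kq_i\ot t)(\id_{X_iX}\ot\coev'_{X_i}\ot\id_{X_j}). \]
This vanishes for $k\ne i$. For $k=i$ it is the tensor product of $\id_{X_iX}$ with
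\[ \ev_{X_i}(\id_{\ol{X_i}}\ot t)(\coev'_{X_i}\ot\id_{X_j})\ \in\ \Hom_\C(X_j,\one)=0.\qedhere \]
\end{proof}

\begin{prop}[Partition of unity]\label{unity}
$E(\eta\ve)=\id_{I(X)}$.
\end{prop}

\begin{proof}
By (\ref{sigma}) and (\ref{pi}), the $i$-th term of $E(\eta\ve)$ is
\[ \Tr^r_{X_i}(\sigma_i\,\pi_{X_i})=q_i\,\bigl(\id_{X_iX}\ot\Tr^r_{X_i}(\coev'_{X_i}\ev_{X_i})\bigr)\,p_i. \]
The partial trace on the right is $\id_{\ol{X_i}}$ by the duality equations, and $\sum_iq_ip_i=\id_I$.
\end{proof}

\subsection{Semisimplicity of $\Z_1(\C)$}

\begin{prop}\label{avg}
For $W,W'\in\Z$, the map $D^{-1}E$ projects $\Hom_\C(W,W')$ onto $\Hom_\Z(W,W')$.
\end{prop}

\begin{proof}
By (\ref{E}), $D^{-1}E$ fixes the central morphisms. It remains to show that $E(f)$ is central for every $f\in\Hom_\C(W,W')$.

Let $X$ be the object of $\C$ underlying $W$, and let $I=I(X)$. Put $L=\ol{I(\ol X)}\in\Z$ and let $\lambda:X\to L$ be the dual of $\ve:I(\ol X)\to\ol X$. Dualizing Lemma \ref{adj}, we see that every morphism of $\C$ from $X$ to an object of $\Z$ is $\lambda$ followed by a central morphism. So $\eta=\kappa\lambda$ and $f=v\lambda$ with central $\kappa:L\to I$ and $v:L\to W'$. By Proposition \ref{unity},
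\[ \kappa\,E(\lambda\ve)=E(\eta\ve)=\id_I. \]
The dual of $X_i\ol X\,\ol{X_i}$ is $X_iX\ol{X_i}$, so $L\cong I$ in $\C$. As $\End_\C(I)$ is finite dimensional, the right inverse of $\kappa$ is a two-sided inverse. Thus $E(\lambda\ve)=\kappa^{-1}$, which is central.

By Lemma \ref{adj} there is a central $u:W\to I$ with $\ve u=\id_X$. Then $f=v\lambda\ve u$, and $E(f)=v\kappa^{-1}u$ is central.
\end{proof}

\begin{theorem}\label{ss}
$\Z$ is a spherical fusion category. If $\Lambda$ is a set of representatives of its simple objects, then
\begin{equation}\label{dec}
I(X_k)\cong\bigoplus_{W\in\Lambda}n_{W,k}\,W,\qquad n_{W,k}=\dim\Hom_\C(W,X_k).
\end{equation}
\end{theorem}

\begin{proof}
Let $W\in\Z$ and let $h$ lie in the radical of the finite dimensional algebra $\End_\Z(W)$. For every $f\in\End_\C(W)$, the element $hE(f)$ lies in this radical by Proposition \ref{avg}, and so is nilpotent. By (F1) and (\ref{E}),
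\[ 0=\tr(hE(f))=\tr E(hf)=D\tr(hf). \]
Since $D\ne0$ and the trace form is non-degenerate, $h=0$. As $\F$ is algebraically closed, $\End_\Z(W)$ is a product of matrix algebras over $\F$.

Writing $\id_W$ as a sum of orthogonal minimal idempotents and splitting them (Lemma \ref{formal}), we decompose $W$ into finitely many simple objects. If $W$ and $W'$ are simple, then $\End_\Z(W\oplus W')$ is $M_2(\F)$ or $\F\times\F$. So they are either isomorphic or admit no non-zero morphism between them. Hence $\Z$ is semisimple, and (\ref{dec}) follows from Lemma \ref{adj}. Each $W\in\Lambda$ has $n_{W,k}>0$ for some $k$, and thus occurs in one of the finitely many objects $I(X_k)$. Therefore $\Lambda$ is finite.
\end{proof}

\section{Modularity of the Quantum Double}

\subsection{The trace formula and the dimension}

\begin{prop}[Trace formula]\label{trace}
For every natural endomorphism $\nu$ of the identity functor of $\Z$,
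\begin{equation}\label{tf}
\sum_{W\in\Lambda}d(W)\tr(\nu_W)=D\sum_kd_k\tr\bigl(\ve\,\nu_{I(X_k)}\,\eta\bigr).
\end{equation}
\end{prop}

\begin{proof}
Decomposing $W$ in $\C$ gives $d(W)=\sum_kn_{W,k}\,d_k$. By (\ref{dec}) and naturality, the left hand side is therefore $\sum_kd_k\tr(\nu_{I(X_k)})$. For any central endomorphism $h$ of $I(X)$, Proposition \ref{unity} and (\ref{E}) give
\[ \tr h=\tr(hE(\eta\ve))=\tr E(h\eta\ve)=D\tr(\ve h\eta).\qedhere \]
\end{proof}

\begin{coro}\label{dim}
$\dim\Z=D^2$. In particular $\dim\Z\neq0$.
\end{coro}

\begin{proof}
Take $\nu=\id$ and use $\ve\eta=\id_{X_k}$.
\end{proof}

\subsection{The square of the $S$-matrix}

For $Z\in\Z$, encircling by $Z$ defines a natural endomorphism of the identity functor of $\Z$:
\[ \nu^Z_W=\Tr^l_Z(c_{W,Z}\,c_{Z,W}),\qquad \tr(\nu^Z_W)=S(Z,W). \]

\begin{prop}\label{kill}
For every $Z\in\Z$,
\[ \sum_{W\in\Lambda}d(W)\,S(Z,W)=D^2\dim\Hom_\Z(Z,\one). \]
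\end{prop}

\begin{proof}
Decompose $Z$ into simple objects of $\C$. Let $s_\alpha:\one\to Z$ and $r_\alpha:Z\to\one$ be the injections and projections of the summands $\one$. They are dual bases of $\Hom_\C(\one,Z)$ and $\Hom_\C(Z,\one)$. Let $X=X_k$ and $I=I(X)$. By naturality and (\ref{delta}),
\[ (\id_Z\ot\ve)\,e_I(Z)(\eta\ot\id_Z)=\sum_\alpha(s_\alpha\ot\id_X)(\id_X\ot r_\alpha). \]
Moving $\eta$ through $e_Z$ by naturality and inserting this equation, we find
\begin{align*}
\tr(\ve\,\nu^Z_I\,\eta)&=\tr\bigl((\id_Z\ot\ve)\,e_I(Z)\,e_Z(I)(\id_Z\ot\eta)\bigr)\\
&=\tr\bigl((\id_Z\ot\ve)\,e_I(Z)(\eta\ot\id_Z)\,e_Z(X)\bigr)\\
&=\sum_\alpha\tr\bigl((\id_X\ot r_\alpha)\,e_Z(X)(s_\alpha\ot\id_X)\bigr).
\end{align*}
Multiply by $d_k$ and sum over $k$. By the definition of $E$, the result is $\sum_\alpha E(r_\alpha)\,s_\alpha$. This is the ordinary trace of the linear operator $E$ on $\Hom_\C(Z,\one)$, which equals $D\dim\Hom_\Z(Z,\one)$ by Proposition \ref{avg}. Now apply (\ref{tf}).
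\end{proof}

\begin{theorem}\label{ssq}
For $Y,Z\in\Lambda$,
\[ \sum_{W\in\Lambda}S(Y,W)\,S(W,Z)=\begin{cases}D^2&\text{if }Y\cong\ol Z,\\0&\text{otherwise.}\end{cases} \]
In particular $\Z$ is modular.
\end{theorem}

\begin{proof}
The braid relations give
\[ \Tr^l_Y(c_{W,YZ}\,c_{YZ,W})=c_{W,Z}\,(\nu^Y_W\ot\id_Z)\,c_{Z,W}. \]
For $W\in\Lambda$ the morphism $\nu^Y_W$ is the scalar $S(Y,W)/d(W)$. Taking traces, we obtain $d(W)\,S(YZ,W)=S(Y,W)\,S(W,Z)$. By Proposition \ref{kill} the sum over $W$ is $D^2\dim\Hom_\Z(YZ,\one)=D^2\dim\Hom_\Z(Y,\ol Z)$. Thus $S^2$ is $D^2$ times a permutation matrix, and $S$ is invertible.
\end{proof}

\subsection{The Gauss sums}

\begin{prop}\label{gauss}
$\Delta_+(\Z)=\Delta_-(\Z)=D$.
\end{prop}

\begin{proof}
For $\nu=\theta^{\pm1}$ the left hand side of (\ref{tf}) is $\Delta_\pm(\Z)$. Let $X=X_k$ and $I=I(X)$. We use (F3), the naturality equation $(\ve\ot\id_I)\,e_I(I)=e_I(X)(\id_I\ot\ve)$ and cyclicity of the trace:
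\begin{align*}
\tr(\ve\,\theta_I\,\eta)&=\tr\bigl((\ve\ot\id_I)\,e_I(I)(\eta\ot\id_I)\bigr)=\tr\bigl(e_I(X)(\eta\ot\ve)\bigr)\\
&=\tr\bigl((\id_X\ot\ve)\,e_I(X)(\eta\ot\id_X)\bigr),\\[4pt]
\tr(\ve\,\theta_I^{-1}\eta)&=\tr\bigl((\id_I\ot\ve)\,e_I(I)^{-1}(\id_I\ot\eta)\bigr)=\tr\bigl(e_I(X)^{-1}(\ve\ot\eta)\bigr)\\
&=\tr\bigl((\ve\ot\id_X)\,e_I(X)^{-1}(\id_X\ot\eta)\bigr).
\end{align*}
The first expression is $\delta_{k,0}$ by (\ref{delta}). By (\ref{sigma}) the second is $d_k^{-1}\tr((\ve\ot\id_X)\,\sigma_k)$. This is again $\delta_{k,0}$, since $\ve q_k=0$ for $k\neq0$ and $\sigma_0=\eta$. In both cases the right hand side of (\ref{tf}) is $D$.
\end{proof}

Theorems \ref{ss} and \ref{ssq}, Corollary \ref{dim} and Proposition \ref{gauss} together prove Theorem \ref{main}.

\begin{rema}
Lemma \ref{adj}, Proposition \ref{unity} and the identity $\tr h=D\tr(\ve h\eta)$ do not use $D\neq0$. They also show that this hypothesis is necessary, as is known from \cite{BV2}. Indeed, if $\Z$ is semisimple then $\one$ is a direct summand of $I(\one)$ by Lemma \ref{adj}, and the corresponding idempotent $h$ satisfies $1=\tr h=D\tr(\ve h\eta)$.
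\end{rema}

\begin{thebibliography}{99}

\bibitem{BK} B. Bakalov, A. Kirillov Jr.: \emph{Lectures on Tensor Categories and Modular Functors}. Amer. Math. Soc., 2001.

\bibitem{BW} J. W. Barrett, B. W. Westbury: Spherical categories. Adv. Math. \textbf{143}, 357--375 (1999).

\bibitem{BV1} A. Brugui\`eres, A. Virelizier: Quantum double of Hopf monads and categorical centers. Trans. Amer. Math. Soc. \textbf{364}, 1225--1279 (2012).

\bibitem{BV2} A. Brugui\`eres, A. Virelizier: On the center of fusion categories. Pacific J. Math. \textbf{264}, 1--30 (2013). arXiv:1203.4180.

\bibitem{DS} B. Day, R. Street: Centres of monoidal categories of functors. Contemp. Math. \textbf{431}, 187--202 (2007).

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik: \emph{Tensor Categories}. Amer. Math. Soc., 2015.

\bibitem{ENO1} P. Etingof, D. Nikshych, V. Ostrik: An analogue of Radford's $S^4$ formula for finite tensor categories. Int. Math. Res. Not. \textbf{2004}, no.~54, 2915--2933.

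\bibitem{ENO2} P. Etingof, D. Nikshych, V. Ostrik: On fusion categories. Ann. of Math. \textbf{162}, 581--642 (2005).

\bibitem{Iz} M. Izumi: The structure of sectors associated with Longo--Rehren inclusions I. General theory. Commun. Math. Phys. \textbf{213}, 127--179 (2000).

\bibitem{KSZ} Y. Kashina, Y. Sommerh\"auser, Y. Zhu: On higher Frobenius--Schur indicators. Mem. Amer. Math. Soc. \textbf{181}, no.~855 (2006). arXiv:math/0311199.

\bibitem{Ka} C. Kassel: \emph{Quantum Groups}. Springer, 1995.

\bibitem{KB} A. Kirillov Jr., B. Balsam: Turaev--Viro invariants as an extended TQFT. arXiv:1004.1533.

\bibitem{LMWW} Z. Liu, S. Ming, Y. Wang, J. Wu: 3-Alterfolds and quantum invariants. arXiv:2307.12284.

\bibitem{Mu} M. M\"uger: From subfactors to categories and topology II. The quantum double of tensor categories and subfactors. J. Pure Appl. Algebra \textbf{180}, 159--219 (2003). arXiv:math/0111205.

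\bibitem{MR} V. Mulevi\v{c}ius, I. Runkel: Constructing modular categories from orbifold data. Quantum Topol. \textbf{13}, 459--523 (2022). arXiv:2002.00663.

\bibitem{NS1} S.-H. Ng, P. Schauenburg: Higher Frobenius--Schur indicators for pivotal categories. Contemp. Math. \textbf{441}, 63--90 (2007).

\bibitem{NS2} S.-H. Ng, P. Schauenburg: Frobenius--Schur indicators and exponents of spherical categories. Adv. Math. \textbf{211}, 34--71 (2007). arXiv:math/0601012.

\bibitem{NS3} S.-H. Ng, P. Schauenburg: Congruence subgroups and generalized Frobenius--Schur indicators. Commun. Math. Phys. \textbf{300}, 1--46 (2010). arXiv:0806.2493.

\bibitem{Os} V. Ostrik: Pivotal fusion categories of rank 3. Mosc. Math. J. \textbf{15}, 373--396 (2015). arXiv:1309.4822.

\bibitem{Tu} V. G. Turaev: \emph{Quantum Invariants of Knots and 3-Manifolds}. De Gruyter, 1994.

\bibitem{TV} V. Turaev, A. Virelizier: \emph{Monoidal Categories and Topological Field Theory}. Birkh\"auser, 2017.

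\end{thebibliography}

\end{document}
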